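\documentclass[a4paper,12pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\begin{document}

\begin{center}
{\Large\bf On the number of unitary matrices \\[0.2cm] with prescribed moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the recovery of a unitary matrix of order $n$ from the moduli of its entries. Solutions are counted up to rephasing and complex conjugation. For symmetric matrices, a conjecture going back to Mennessier and Nuyts says that there are at most $2^{n(n-3)/2}$ isolated solutions. We show that this is false for all large $n$, and that the bound is exceeded by a factor which grows faster than any power of $n$. For matrices without symmetry, Auberson, Martin, and Mennessier left open whether $2^{n(n-3)/2}$ isolated solutions can occur. We prove that at least this many occur for every $n \ge 3$, and that at least $2^{0.55 n^2}$ occur for large $n$. All the bounds hold on open sets of data. The symmetric solutions are obtained from a fixed point equation for the imaginary part of the matrix, in which the real part is a non-principal square root. The non-symmetric ones are obtained by successive bordering and Morse theory.

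\vspace{0.8cm}

\section{Introduction} \label{sec:intr}

Let $M = [M_{pq}]_{p,q=1}^n$ be a matrix with positive entries whose rows and columns sum to one. We study the system
\begin{equation} \label{sys}
U^* U = I, \qquad |U_{pq}|^2 = M_{pq}, \quad p,q = 1, \dots, n,
\end{equation}
in two classes: symmetric matrices $U = U^T$ and arbitrary complex matrices. The system is invariant under complex conjugation and under multiplication of rows and columns by phase factors. We ask how many solutions it can have apart from these trivial ambiguities.

In the symmetric case, $U$ is the scattering matrix of $n$ coupled channels with time reversal invariance, and $M$ is the table of transition probabilities \cite{MN74, AMM91}. This is a finite analog of the problem of Newton \cite{New68} and Martin \cite{Mar69} on finding a scattering amplitude from its cross section. The non-symmetric case arises for quark mixing matrices \cite{Aub89, AMM91} and in the theory of unistochastic and complex Hadamard matrices \cite{BEKTZ05, TZ08}.

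For $n \le 3$, the solution is unique up to the trivial ambiguities. For $n \ge 4$, special data admit continuous families of solutions \cite{Aub89, AMM91}, so one counts only the isolated ones. The number $2^{n(n-3)/2}$ appears naturally here. Normalize a symmetric unitary matrix to have a positive diagonal, and suppose that it is close to $I$. Then, to the first order, its off-diagonal entries are imaginary, and only their $n(n-1)/2$ signs are unknown. The trivial ambiguities identify these sign patterns in groups of $2^n$. Auberson, Martin, and Mennessier \cite{AMM91} found conditions on $M$ under which the symmetric problem indeed has $2^{n(n-3)/2}$ solutions. The expectation that this is the maximum goes back to Mennessier and Nuyts.

\begin{conj}[see \cite{MN74, AMM91}] \label{conj}
For $n \ge 3$, the system \eqref{sys} has, up to the trivial ambiguities, at most $2^{n(n-3)/2}$ isolated solutions in the class of symmetric matrices.
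\end{conj}

For the non-symmetric case, the authors of \cite{AMM91} gave indications that some data have $2^{n(n-3)/2}$ isolated solutions, and stated that they had no rigorous proof. The same number was later asserted to be an upper bound for arbitrary unitary matrices, see \cite[Theorem~1]{Dita02} and \cite{Dita06}. This assertion conflicts with the twelve-fold ambiguity reported for $n = 4$ (see \cite{BEKTZ05}). We are not aware of a counterexample to Conjecture~\ref{conj}, or of a proof of the non-symmetric lower bound for general $n$.

In this paper, we answer both questions. Theorem~\ref{thm:sym} disproves Conjecture~\ref{conj} for all large $n$. Theorem~\ref{thm:gen} establishes the non-symmetric lower bound for every $n \ge 3$ and shows that even its leading exponent $n^2/2$ is too small. The reason why the conjecture fails is the following. A symmetric unitary matrix has the form $X + \ii R$, where $X$ and $R$ are commuting real symmetric matrices and $X^2 = I - R^2$. The above count takes into account only the principal square root of $I - R^2$. We construct data for which many other square roots are compatible with most sign patterns of $R$.

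Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:equ}, we choose the symmetric data and reduce \eqref{sys} to a fixed point equation. Its solutions are estimated in Section~\ref{sec:sym}, where Theorem~\ref{thm:sym} is proved. Section~\ref{sec:bi} is about biunimodular vectors, which are used in Section~\ref{sec:gen} to prove Theorem~\ref{thm:gen}. The remaining questions are listed in Section~\ref{sec:concl}.

We fix some \textbf{notations}:
\begin{itemize}
\item $U(n)$ is the unitary group, $\T$ is the unit circle, and $\ii$ is the imaginary unit.
\item $e_p$ are the standard basis vectors, and $\langle \cdot, \cdot \rangle$ is the scalar product in $\mathbb R^n$.
\item $\| \cdot \|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\| \cdot \|_2$ is the Hilbert--Schmidt norm.
\item $C$ stands for absolute constants, which may change from line to line.
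\end{itemize}

\section{Main results} \label{sec:main}

Let $\mathcal B_n$ be the affine space of real $n \times n$ matrices with unit row and column sums. Its dimension is $(n-1)^2$. Define $\mu \colon U(n) \to \mathcal B_n$ by $\mu(U) = [|U_{pq}|^2]$. We call $M \in \mathcal B_n$ \textit{positive} if all its entries are positive.

\begin{ip} \label{ip}
Given a positive $M \in \mathcal B_n$, find all $U \in U(n)$ such that $\mu(U) = M$. In the symmetric case, $M$ and $U$ are required to be symmetric.
\end{ip}

A \textit{rephasing} of $U$ is a matrix $D_1 U D_2$ with diagonal unitary $D_1$, $D_2$. In the symmetric case, we take $D_1 = D_2$. Two solutions are \textit{equivalent} if one of them is a rephasing of the other or of its complex conjugate.

A solution is called \textit{regular} if the differential of $\mu$ at this point has the rank $(n-1)^2$. In the symmetric case, we restrict $\mu$ to the manifold of symmetric unitary matrices, which has the dimension $n(n+1)/2$, and require the rank $n(n-1)/2$. In both cases, the required rank equals the dimension of the space of data and also the codimension of the set of rephasings. Hence a regular solution is isolated up to rephasing and persists under small changes of $M$.

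Denote by $N(n)$ the largest number of pairwise inequivalent regular solutions of Inverse Problem~\ref{ip} over all positive $M$, and by $N_s(n)$ the same number in the symmetric case. Lower bounds for these numbers are automatically attained on open sets of data. Conjecture~\ref{conj} would give $N_s(n) \le 2^{n(n-3)/2}$.

\begin{thm} \label{thm:sym}
For all sufficiently large $n$,
$$
N_s(n) \ge 2^{n(n-3)/2} \cdot 2^{m-1}, \qquad m = \lfloor n^{1/72} \rfloor.
$$
In particular, Conjecture~\ref{conj} is false.
\end{thm}

The matrix $M$ in this theorem is explicit, see \eqref{defb}. We have not tried to optimize the exponent $1/72$.

\begin{thm} \label{thm:gen}
For every $n \ge 3$,
\begin{equation} \label{gen1}
N(n) \ge 2^{n(n-3)/2} \, (3/2)^{n-3}.
\end{equation}
Moreover, $N(n) \ge 2^{0.55 n^2}$ for all sufficiently large $n$.
\end{thm}

The plan of the proofs is as follows. In Theorem~\ref{thm:sym}, each of the first $m$ channels is strongly coupled to the union of the other channels, and all the remaining couplings are weak. This produces $m$ separated pairs of eigenvalues of $R$, and the sign of the square root $X$ can be chosen independently on each pair. For each such choice and each sign pattern of $R$, we solve a truncated equation by the contraction principle. This principle has been used in phase problems since \cite{New68, Mar69}. The main point is that, for most sign patterns, the truncation is inactive at the solution. Indeed, the change of branches adds terms of size at most $Cm/n$ to the entries of the large weakly coupled block, and the prescribed moduli there are chosen much larger than that.

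In Theorem~\ref{thm:gen}, we add weakly coupled channels one at a time. The ways of extending a solution $U$ correspond to the vectors $x$ such that all the entries of $x$ and $Ux$ have modulus one. When $U$ is close to a block diagonal matrix, we find these vectors as critical points of functions on tori.

\section{Main equation} \label{sec:equ}

In this section and the next one, $n$ is sufficiently large. Put
\begin{equation} \label{param}
m = \lfloor n^{1/72} \rfloor, \quad l = n - m, \quad \la = m^6, \quad \be = \la n^{-1/2}, \quad \kappa = m^{-2}.
\end{equation}
Note that $\la^6 \le n^{1/2}$. Split the indices into $H = \{1, \dots, m\}$ and $L = \{m+1, \dots, n\}$. The letters $i, i'$ always denote elements of $H$, the letters $j,k$ denote elements of $L$, and $p,q$ are arbitrary. Let $t_i = \frac14 + \frac{i}{2m}$, and define the symmetric matrix $[b_{pq}]$ by
\begin{equation} \label{defb}
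b_{pp} = 0, \qquad b_{ii'} = \frac{\be}{m} \ \ (i \ne i'), \qquad b_{ij} = \sqrt{\frac{t_i}{l}}, \qquad b_{jk} = \frac{\la}{n} \ \ (j \ne k).
\end{equation}
Our data are $M_{pq} = b_{pq}^2$ for $p \ne q$ and $M_{pp} = 1 - \sum_q b_{pq}^2$. Since $\sum_q b_{iq}^2 \le \frac34 + \be^2$ and $\sum_q b_{jq}^2 \le 2\be^2$, the matrix $M$ is positive.

Fix $\eps = (\eps_1, \dots, \eps_m) \in \{\pm 1\}^m$. Define
\begin{equation} \label{defF}
F(t) = \sqrt{1-t} \ \ \text{for} \ 0 \le t \le \tfrac18, \qquad
F(t) = \eps_i \sqrt{1-t} \ \ \text{for} \ |t - t_i| \le \tfrac{1}{8m}.
\end{equation}
Extend $F$ continuously to $[0, \infty)$, linearly between these intervals and by a constant after the last one. Put
$$
f(r) = F(r^2), \qquad g(t) = \frac{F(t) - 1}{t}, \qquad g(0) = -\frac12.
$$
The gaps between the intervals have length at least $\frac{1}{4m}$. Therefore, $F$, $f$, and $g$ are bounded by $C$ and have Lipschitz constants at most $Cm$.

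We use two elementary properties of a function $\phi$ with a Lipschitz constant $\Lambda$. For real symmetric $A$, $B$, a real number $t$, and a vector $v$,
\begin{equation} \label{lip}
\| (\phi(A) - \phi(t)) v \| \le \Lambda \| (A - t) v \|, \qquad
\| \phi(A) - \phi(B) \|_2 \le \Lambda \| A - B \|_2.
\end{equation}
The first one follows by expanding $v$ in eigenvectors of $A$. For the second one, note that $Au = su$ and $Bv = tv$ imply $\langle u, (\phi(A) - \phi(B)) v \rangle = (\phi(s) - \phi(t)) \langle u, v \rangle$, and sum the squares over two orthonormal eigenbases.

Now fix also the signs $\sigma_{pq} = \sigma_{qp} = \pm 1$, $p \ne q$. The function
$$
h(x) = \sqrt{1 - \min(x^2, \kappa^2)}
$$
has the Lipschitz constant at most $2\kappa$, and $0 \le 1 - h(x) \le x^2$. On the space $\mathcal R$ of real symmetric matrices with zero diagonal, consider the \textit{main equation}
\begin{equation} \label{main}
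R = \Phi(R), \qquad \Phi(R)_{pq} := \sigma_{pq} b_{pq} \, h\!\left( \frac{f(R)_{pq}}{b_{pq}} \right), \quad p \ne q.
\end{equation}
By \eqref{lip},
\begin{equation} \label{contr}
\| \Phi(R) - \Phi(R') \|_2 \le C \kappa m \| R - R' \|_2 \le \tfrac12 \| R - R' \|_2.
\end{equation}
So \eqref{main} has exactly one solution in $\mathcal R$ for each pair $(\sigma, \eps)$.

\begin{lem} \label{lem:red}
Let $R$ solve \eqref{main} and $X = f(R)$. Suppose that every eigenvalue of $R^2$ lies at a distance less than $\frac{1}{8m}$ from $\{0, t_1, \dots, t_m\}$, and that
\begin{equation} \label{small}
|X_{pq}| \le \kappa b_{pq}, \quad p \ne q.
\end{equation}
Then $S = X + \ii R$ is a regular solution of the symmetric Inverse Problem~\ref{ip}.
\end{lem}

\begin{proof}
By \eqref{defF}, the function $f$ is analytic and satisfies $f(r)^2 + r^2 = 1$ near the spectrum of $R$. Hence $R' \mapsto f(R') + \ii R'$ maps a neighborhood of $R$ in $\mathcal R$ smoothly into the symmetric unitary matrices. The relations \eqref{main} and \eqref{small} give $R_{pq}^2 + X_{pq}^2 = b_{pq}^2$ for $p \ne q$. The diagonal moduli are then determined by unitarity, so $\mu(S) = M$.

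Suppose that the differential of $R' \mapsto \mu(f(R') + \ii R')$ at $R$ annihilates $\dot R \in \mathcal R$, and let $\dot X$ be the corresponding derivative of $f(R')$. Then $R_{pq} \dot R_{pq} + X_{pq} \dot X_{pq} = 0$, and so $|\dot R_{pq}| \le 2\kappa |\dot X_{pq}|$. By \eqref{lip}, $\| \dot R \|_2 \le C \kappa m \| \dot R \|_2$, which forces $\dot R = 0$. Thus, the rank equals $\dim \mathcal R = n(n-1)/2$.
\end{proof}

To verify the hypotheses of this lemma, we compare $R$ with an explicit matrix. Let $E \in \mathcal R$ have the entries $E_{ij} = E_{ji} = \sigma_{ij} b_{ij}$ and vanish on $H \times H$ and $L \times L$. Define $Z$ and $R^0 \in \mathcal R$ by
\begin{equation} \label{defR0}
Z = \sum_{i \in H} g(t_i) (E e_i)(E e_i)^T, \qquad
R^0_{pq} = \sigma_{pq} b_{pq} \, h\!\left( \frac{Z_{pq}}{b_{pq}} \right), \quad p \ne q.
\end{equation}
The matrix $Z$ vanishes outside $L \times L$, so $R^0_{ij} = E_{ij}$. For a fixed $\eps$, the moduli $|R^0_{pq}|$ depend only on the signs $\sigma_{ij}$, $i \in H$, $j \in L$. We call the pair $(\sigma, \eps)$ \textit{good} if
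\begin{equation} \label{good}
\| R^0 - E \| \le 8 \be, \qquad
\Bigl| \sum_{k \in L} R^0_{pk} R^0_{kq} \Bigr| \le m \Bigl( \sum_{k \in L} b_{pk}^2 b_{kq}^2 \Bigr)^{1/2} \quad \text{for all} \ p \ne q.
\end{equation}
The last bound does not exceed
\begin{equation} \label{good2}
m l^{-1/2} \ \ (p,q \in H), \qquad \be^2 \ \ (p \in H, \, q \in L), \qquad \be^3 \ \ (p,q \in L).
\end{equation}

\begin{lem} \label{lem:good}
At least half of the $2^{n(n-1)/2 + m}$ pairs $(\sigma, \eps)$ are good.
\end{lem}

\begin{proof}
Fix $\eps$ and choose the signs $\sigma_{pq}$, $p < q$, independently and uniformly. We apply Hoeffding's inequality: for independent uniform signs $\xi_s$ and real numbers $a_s$ with $\sum a_s^2 \le a^2$, the probability of $|\sum a_s \xi_s| > \tau a$ is at most $2 e^{-\tau^2/2}$.

Let $p \ne q$. By symmetry, we may assume that either $p, q \in H$ or $q \in L$. Condition on all the signs except $\sigma_{kq}$, $k \in L \setminus \{p,q\}$. In both cases, the sum in \eqref{good} becomes a linear combination of these signs with fixed coefficients bounded by $b_{pk} b_{kq}$. Hence the second condition in \eqref{good} fails with probability at most $n^2 e^{-m^2/2}$.

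The matrix $R^0 - E$ is block diagonal, and its $H \times H$ block has the norm at most $\be$. Let $W$ be its $L \times L$ block, and condition on the signs $\sigma_{ij}$. For a unit vector $x$, the squares of the coefficients of the signs in $\langle Wx, x \rangle = 2\sum_{j<k} W_{jk} x_j x_k$ sum to at most $2\be^2/n$. Thus, $|\langle Wx, x \rangle| > 4\be$ has probability at most $2e^{-4n}$. The unit sphere has a $\frac14$-net of at most $9^n$ points, and $\| W \|$ is at most twice the maximum of $|\langle Wx, x \rangle|$ over the net (see \cite[Chapter~4]{Ver18}). So the first condition fails with probability at most $2 \cdot 9^n e^{-4n}$. Both probabilities tend to zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}} \label{sec:sym}

Fix a good pair $(\sigma, \eps)$. The next lemma will be applied twice: to $R^0$ and then to the solution of the main equation.

\begin{lem} \label{lem:est}
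Let $R \in \mathcal R$, $|R_{pq}| \le b_{pq}$, and $\| R - E \| \le \om$, where $\be \le \om \le 1$. Put
$$
X = f(R), \qquad Y = X - I - Z, \qquad \de = \max_{j \in L} \| (R - R^0) e_j \|.
$$
Then the spectrum of $R^2$ lies within $C\om$ of $\{0, t_1, \dots, t_m\}$, and
\begin{align}
\label{e1} \| (X - F(t_i)) e_i \| & \le C m \om, \\
\label{e2} |X_{ii'}| & \le C m \bigl( |(R^2)_{ii'}| + m \om^2 \bigr), \quad i \ne i', \\
\label{e3} \| Y e_j \| & \le C (\om \be + \de), \\
\label{e4} |X_{jk}| & \le C m n^{-1} + C m \be (\om \be + \de), \quad j \ne k.
\end{align}
\end{lem}

\begin{proof}
\textsc{Step 1}. Let $V = [E_{ji}]$ be the $L \times H$ block of $E$. Then $E^2 = V^T V \oplus V V^T$. The diagonal entries of $V^T V$ are $t_i$, and the other ones are at most $m l^{-1/2}$ in modulus by \eqref{good2}. Hence
$$
\| V^T V - \mathrm{diag}(t_1, \dots, t_m) \| \le m^2 l^{-1/2} \le \be.
$$
In particular, $\| E \| \le 1$, $\| R \| \le 2$, and $\| R^2 - E^2 \| \le 3\om$. Since $V^T V$ and $V V^T$ have the same nonzero eigenvalues, the assertion on the spectrum follows. Furthermore, the vectors $r_i = (R^2 - t_i) e_i$ satisfy $\| r_i \| \le C\om$. By \eqref{lip}, this gives \eqref{e1} and
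\begin{equation} \label{gei}
\| (g(R^2) - g(t_i)) e_i \| \le C m \om.
\end{equation}

\textsc{Step 2}. Since $X$ commutes with $R^2$,
$$
(t_i - t_{i'}) X_{ii'} = \langle X e_i, r_{i'} \rangle - \langle r_i, X e_{i'} \rangle.
$$
For $i \ne i'$, the estimate \eqref{e1} shows that $\langle X e_i, r_{i'} \rangle$ differs from $F(t_i) (R^2)_{ii'}$ by at most $C m \om^2$. The second term is treated in the same way. As $|t_i - t_{i'}| \ge \frac{1}{2m}$, we get \eqref{e2}.

\textsc{Step 3}. Write
$$
R e_j = \sum_{i \in H} R_{ij} e_i + w_j,
$$
where $w_j$ is supported in $L$, and define $w_j^0$ by $R^0$ in the same way. Then $\| w_j \|, \| w_j^0 \| \le \be$, $\| w_j - w_j^0 \| \le \de$, and $\| R e_j \| \le 2\be$. By \eqref{good}, each of the $m$ possibly nonzero entries of $E w_j^0$ is at most $m\la/n$ in modulus. So $\| E w_j^0 \| \le m^{3/2} \la / n \le \be^2$, and
\begin{equation} \label{Rw}
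\| R w_j \| \le \| E w_j^0 \| + \de + \om \be \le 2 \om \be + \de.
\end{equation}
Decompose
$$
g(R^2) R e_j = u_j + v_j + g(R^2) w_j,
$$
where
$$
u_j = \sum_{i \in H} g(t_i) R_{ij} e_i, \qquad v_j = \sum_{i \in H} R_{ij} (g(R^2) - g(t_i)) e_i.
$$
We have $\| u_j \| \le C (m/l)^{1/2} \le C\be$. By \eqref{gei}, $\| v_j \| \le C m^2 l^{-1/2} \om \le C \om \be$.

Put $u_j^0 = \sum_i g(t_i) E_{ij} e_i$. Then $Z e_j = E u_j^0$ and $\| u_j - u_j^0 \| \le C\de$. The identity $X = I + R\, g(R^2) R$ yields
$$
Y e_j = (R - E) u_j + E (u_j - u_j^0) + R v_j + g(R^2) R w_j.
$$
Together with \eqref{Rw}, this proves \eqref{e3}.

\textsc{Step 4}. For $j \ne k$, the same identity gives
$$
X_{jk} = \sum_{i \in H} g(t_i) R_{ij} R_{ik} + g(0) \langle w_k, w_j \rangle + \bigl\langle R e_k, \, v_j + (g(R^2) - g(0)) w_j \bigr\rangle.
$$
The first term is at most $Cm/n$ in modulus. By \eqref{good2}, $|\langle w_k, w_j \rangle| \le \be^3 + 2\be\de$. Finally, \eqref{lip} and \eqref{Rw} imply
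$$
\| (g(R^2) - g(0)) w_j \| \le C m \| R^2 w_j \| \le C m (\om \be + \de).
$$
These bounds give \eqref{e4}.
\end{proof}

\begin{lem} \label{lem:inactive}
For a good pair $(\sigma, \eps)$, the solution $R$ of \eqref{main} satisfies the hypotheses of Lemma~\ref{lem:red}. Moreover, $X_{ii}$ has the sign $\eps_i$ for $i \in H$, and $X_{jj} > 0$ for $j \in L$.
\end{lem}

\begin{proof}
For any $R \in \mathcal R$ and $Y = f(R) - I - Z$, the formulas \eqref{main} and \eqref{defR0} imply
\begin{equation} \label{dPhi}
|\Phi(R)_{pq} - R^0_{pq}| \le 2\kappa |Y_{pq}|.
\end{equation}

First, apply Lemma~\ref{lem:est} to $R^0$, with $\om = 8\be$ and $\de = 0$. By \eqref{e3} and \eqref{dPhi}, each column of $\Phi(R^0) - R^0$ with an index in $L$ has the norm at most $C \kappa \be^2$. The entries of this matrix in $H \times H$ are at most $\be/m$ in modulus. Hence
$$
\| \Phi(R^0) - R^0 \|_2 \le C \kappa n^{1/2} \be^2 + \be = (C \kappa \la + 1) \be.
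$$
By \eqref{contr}, the solution $R$ satisfies $\| R - R^0 \|_2 \le 2 \| \Phi(R^0) - R^0 \|_2$. Consequently,
$$
\| R - E \| \le (C \kappa \la + 10) \be \le \la \be.
$$

Now apply Lemma~\ref{lem:est} to $R$, with $\om = \la \be = \la^2 n^{-1/2} \le \la^{-4}$. Since $m\om \to 0$, the condition on the spectrum holds, and \eqref{e1} gives the sign of $X_{ii}$. Also, $|X_{jj} - 1| \le C \| R e_j \|^2 \le C\be^2$, so $X_{jj} > 0$.

It remains to prove \eqref{small}. From $R = \Phi(R)$, \eqref{dPhi}, and \eqref{e3}, we get $\de \le C\kappa(\om\be + \de)$. Thus
$$
\de \le \om \be = \la^3 n^{-1}.
$$
Below, we repeatedly use the inequality $\la^6 \le n^{1/2}$.

\smallskip

\textsc{Case 1}: $i \in H$, $j \in L$. Here $X_{ij} = Y_{ij}$, so \eqref{e3} gives
\begin{equation} \label{Xij}
|X_{ij}| \le C \la^3 n^{-1} \le C \la^{-3} b_{ij}.
\end{equation}

\textsc{Case 2}: $j, k \in L$, $j \ne k$. By \eqref{e4},
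$$
|X_{jk}| \le C m n^{-1} + C m \la^4 n^{-3/2} \le C m n^{-1} = C m^{-5} b_{jk}.
$$

\textsc{Case 3}: $i, i' \in H$, $i \ne i'$. From $1 - h(x) \le x^2$ and \eqref{Xij}, we obtain
$$
|R_{ij} - E_{ij}| \le X_{ij}^2 / b_{ij} \le C \la^6 n^{-3/2} \le C n^{-1}.
$$
Therefore, $\sum_{j \in L} R_{ij} R_{ji'}$ differs from $\sum_{j \in L} E_{ij} E_{ji'}$ by at most $C n^{-1/2}$. The indices from $H$ contribute at most $\be^2 \le n^{-1/2}$ to $(R^2)_{ii'}$. In view of \eqref{good2}, $|(R^2)_{ii'}| \le C m n^{-1/2}$. Since $m \om^2 \le n^{-1/2}$, the estimate \eqref{e2} gives
$$
|X_{ii'}| \le C m^2 n^{-1/2} = C m^{-3} b_{ii'}.
$$

In all the three cases, $|X_{pq}| \le C m^{-3} b_{pq} \le \kappa b_{pq}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemmas~\ref{lem:red} and~\ref{lem:inactive}, each good pair gives a regular solution $S$ for the same matrix $M$. Different pairs give different solutions, because $\sigma_{pq}$ is the sign of $\mathrm{Im}\, S_{pq}$ and $\eps_i$ is the sign of $S_{ii}$. By Lemma~\ref{lem:good}, we have constructed at least $2^{n(n-1)/2 + m - 1}$ matrices.

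Suppose that two of them are equivalent: $S' = DSD$ or $S' = D \overline{S} D$, where $D = \mathrm{diag}(d_1, \dots, d_n)$. Comparing the diagonals, we find $d_j^2 = 1$ for $j \in L$ and $d_i^2 = \pm 1$ for $i \in H$. If $d_i = \pm \ii$, then
$$
|\mathrm{Re}\, S'_{ij}| = |\mathrm{Im}\, S_{ij}| \ge \sqrt{1 - \kappa^2} \, b_{ij}, \quad j \in L,
$$
which contradicts \eqref{small}. So all the entries $d_p$ equal $\pm 1$. Since $D$ and $-D$ act in the same way, an equivalence class contains at most $2 \cdot 2^{n-1}$ of the constructed matrices. Hence there are at least $2^{n(n-3)/2 + m - 1}$ classes.
\end{proof}

\section{Biunimodular vectors} \label{sec:bi}

The special meaning of the symbols of Sections~\ref{sec:equ} and~\ref{sec:sym} is now dropped.

A vector $x \in \T^d$ is \textit{biunimodular} for $U \in U(d)$ if $Ux \in \T^d$ (see \cite{FR15}). We call it \textit{simple} if the map
\begin{equation} \label{bimap}
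\T^d \ni x \mapsto \bigl( |(Ux)_p|^2 \bigr)_{p=1}^d
\end{equation}
has the rank $d-1$ at $x$. This means that the kernel of the differential consists only of the common phase rotations. Let $\nu(U)$ be the number of simple biunimodular vectors with $x_1 = 1$. For $d = 1$, we have $\nu(U) = 1$. Denote by $\mathcal G_d$ the set of $U \in U(d)$ all of whose biunimodular vectors are simple. Both $\nu$ and $\mathcal G_d$ are invariant under rephasing.

\begin{lem} \label{lem:generic}
The set $\mathcal G_d$ is open and dense in $U(d)$.
\end{lem}

\begin{proof}
Openness follows from the compactness of $\T^d$. The values of \eqref{bimap} lie in the hyperplane on which the coordinates sum to $d$. The group $U(d)$ is transitive on spheres. Therefore, $(1, \dots, 1)$ is a regular value of \eqref{bimap} considered as a map of the pair $(U, x)$ to this hyperplane. By the parametric transversality theorem, it is a regular value for almost every fixed $U$.
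\end{proof}

Biunimodular vectors are intersection points of two Clifford tori in the projective space (see \cite{IW15, AB17}). A theorem of Cho \cite{Cho04} gives $\nu(U) \ge 2^{d-1}$ for $U \in \mathcal G_d$. We need a better bound near block diagonal matrices. It is an instance of Weinstein's principle \cite{Wei73} on perturbations of clean Lagrangian intersections, and we include a direct proof.

\begin{lem} \label{lem:morse}
Let $A = A_1 \oplus \dots \oplus A_k \in U(d)$. Then every $U \in \mathcal G_d$ sufficiently close to $A$ satisfies
$$
\nu(U) \ge 2^{k-1} \nu(A_1) \cdots \nu(A_k).
$$
\end{lem}

\begin{proof}
Let $d_\al$ be the order of $A_\al$. Choose a simple biunimodular vector $x^\al$ of each $A_\al$, with the first entry equal to $1$. Consider
$$
x = \bigl( z_1 e^{\ii \theta^1} x^1, \dots, z_k e^{\ii \theta^k} x^k \bigr), \qquad y = Ux.
$$
Here $z \in \T^k$, the vectors $\theta^\al \in \mathbb R^{d_\al}$ are small and have zero sums, and the exponentials and the products are entrywise. Let $\rho_\al$ be the mean of $|y_p|^2$ over the $\al$-th block. Impose the equations
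\begin{equation} \label{block}
|y_p|^2 = \rho_\al \quad \text{for all $p$ in the $\al$-th block}, \quad \al = 1, \dots, k.
\end{equation}
For $U = A$, they hold at $\theta = 0$. Their linearization in $\theta$ is an invertible map of the space of vectors with zero block sums, because the vectors $x^\al$ are simple. By the implicit function theorem and the compactness of $\T^k$, for $U$ close to $A$, the equations \eqref{block} have a unique small solution $\theta(z, U)$. It is smooth and does not change when all $z_\al$ are multiplied by the same phase. From now on, $x$, $y$, and $\rho_\al$ are functions of $z$.

For $U = A$, the product $\prod_p (y_p / x_p)$ is a nonzero constant. Hence, for $U$ close to $A$, its argument has a smooth single-valued branch $\Psi$ on $\T^k$. By unitarity,
$$
\sum_p |y_p|^2 \, \mathrm d \arg y_p = \mathrm{Im}\, (y^* \mathrm d y) = \mathrm{Im}\, (x^* \mathrm d x) = \sum_p \mathrm d \arg x_p.
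$$
Consequently,
$$
\mathrm d \Psi = \sum_{\al = 1}^k (1 - \rho_\al) \, \eta_\al,
$$
where $\eta_\al$ is the sum of $\mathrm d \arg y_p$ over the $\al$-th block. For $U = A$, we have $\eta_\al = d_\al \, \mathrm d \arg z_\al$. So the forms $\eta_\al$ are linearly independent at every point when $U$ is close to $A$. Thus, $z$ is a critical point of $\Psi$ if and only if all $\rho_\al$ equal $1$, that is, $x$ is biunimodular for $U$.

At a critical point, the kernel of the Hessian of $\Psi$ is the common kernel of the forms $\mathrm d \rho_\al$. Along this kernel, all $|y_p|^2$ are stationary by \eqref{block}. Since $U \in \mathcal G_d$, the kernel consists of the common phase rotations. Therefore, $\Psi$ descends to a Morse function on $\T^k / \T \cong \T^{k-1}$. By the Morse inequalities \cite{Mil63}, it has at least $2^{k-1}$ critical points. Different choices of $(x^1, \dots, x^k)$ give disjoint tori of vectors $x$ for $U = A$, and hence for $U$ close to $A$. Summing over these choices, we obtain the claim.
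\end{proof}

As blocks, we take the Fourier matrices $\mathcal F_d = d^{-1/2} [e^{2\pi \ii jk/d}]_{j,k = 0}^{d-1}$. The six vectors of the next lemma are well known (see, e.g., \cite{AB17}).

\begin{lem} \label{lem:F3}
$\nu(\mathcal F_3) \ge 6$.
\end{lem}

\begin{proof}
Let $\zeta = e^{2\pi \ii/3}$. Consider the six vectors $x_j = \zeta^{s j^2 + cj}$, where $s = \pm 1$ and $c, j \in \mathbb Z_3$. Put $j_k = s(c+k)$. Then $s j^2 + (c+k) j = s (j - j_k)^2 - s j_k^2$ in $\mathbb Z_3$. Since $1 + 2\zeta^s = s \ii \sqrt 3$, the vector $y = \mathcal F_3 x$ has the entries $y_k = s \ii \zeta^{-s j_k^2} \in \T$. Moreover,
$$
\frac{\partial |y_k|^2}{\partial \arg x_j} = \frac{2}{\sqrt 3} \, \mathrm{Re} \bigl( \ii \, \overline{y_k} \, \zeta^{jk} x_j \bigr) = \frac{2s}{\sqrt 3} \, \mathrm{Re}\, \zeta^{s (j - j_k)^2}.
$$
Up to a factor and a permutation of rows, this matrix has the diagonal entries $1$ and the other entries $-\frac12$. Its rank equals $2$.
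\end{proof}

For $d = 7$, we rely on known results on cyclic roots. Write $\hat x = \mathcal F_7 x$ and consider the system
\begin{equation} \label{cyc}
x_0 = y_0 = 1, \qquad x_j y_j = 1, \quad \hat x_j \hat y_{-j} = 1, \quad j = 1, \dots, 6,
\end{equation}
for $x, y \in \mathbb C^7$, with the indices taken modulo $7$.

\begin{prop}[\cite{BF91, Haa08}] \label{prop:F7}
The system \eqref{cyc} has $924$ distinct solutions, and $532$ of them satisfy $x \in \T^7$. The number of solutions counted with multiplicities is also $\binom{12}{6} = 924$.
\end{prop}

Hence the Jacobian of \eqref{cyc} is nonsingular at every solution. For $x \in \T^7$ and $y = \overline x$, we have $\hat x_j \hat y_{-j} = |\hat x_j|^2$. So all the $532$ biunimodular vectors are simple, and $\nu(\mathcal F_7) = 532$.

\section{Proof of Theorem~\ref{thm:gen}} \label{sec:gen}

In this section, two solutions are called \textit{distinct} if they are not rephasings of each other. Complex conjugation is taken into account at the end. Let $\mathcal U_n$ be the set of unitary matrices without zero entries whose first row and first column are positive. It is a manifold of dimension $(n-1)^2$, and it contains exactly one rephasing of each unitary matrix without zero entries. A point of $\mathcal U_n$ is regular if and only if $\mu \colon \mathcal U_n \to \mathcal B_n$ is a local diffeomorphism there.

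\begin{lem} \label{lem:border}
Let $U_1, \dots, U_K$ be distinct regular solutions for a positive $M \in \mathcal B_n$. Then, for every small $\tau > 0$, there is a positive $M_\tau \in \mathcal B_{n+1}$ with $\nu(U_1) + \dots + \nu(U_K)$ distinct regular solutions, each of which tends to one of the matrices $U_s \oplus 1$ as $\tau \to 0$.
\end{lem}

\begin{proof}
After rephasing, we may assume that $U_s \in \mathcal U_n$. For $U \in \mathcal U_n$ and a unit vector $u \in \mathbb C^n$, put
\begin{equation} \label{defW}
W = \begin{bmatrix} U & 0 \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} I - (1 - \cos\tau) u u^* & u \sin\tau \\ -u^* \sin\tau & \cos\tau \end{bmatrix} \in U(n+1).
\end{equation}
Let $M_\tau$ have the upper left block $(1 - n^{-1} \sin^2\tau) M$, the last diagonal entry $\cos^2\tau$, and all the other entries $n^{-1} \sin^2\tau$. Take $u = n^{-1/2} x$, where $x \in \T^n$ and $x_1 = 1$. In view of the row and column sums, $\mu(W) = M_\tau$ follows from the equations
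\begin{equation} \label{bord}
|W_{pq}|^2 = (1 - n^{-1} \sin^2\tau) M_{pq}, \qquad |(Ux)_p|^2 = 1, \qquad p, q = 1, \dots, n-1.
\end{equation}
These are $(n-1)^2 + (n-1)$ equations for the same number of unknowns $(U, x)$. For $\tau = 0$, they are satisfied by $U = U_s$ and any simple biunimodular vector $x$ of $U_s$. At such a point, the Jacobian is block triangular. Its diagonal blocks are invertible, since $U_s$ is regular and $x$ is simple. By the implicit function theorem, each such point continues to a solution of \eqref{bord} for small $\tau$.

Let us show that the resulting matrices $W$ are regular. Allow $u$ to vary over the whole unit sphere. The map
$$
(U, u) \mapsto \bigl( |W_{pq}|^2, \; |u_q|^2, \; |(Uu)_p|^2 \bigr)_{p,q \le n-1}
$$
is a submersion at the above points for $\tau = 0$. Indeed, its three groups of components are controlled in a triangular way by $U$, by the moduli of the entries of $u$, and by their phases. Hence it remains a submersion for small $\tau > 0$. Up to the factor $\sin^2\tau$ in the last two groups, its components are the entries of $\mu(W)$ outside the $n$-th row and the $n$-th column, except for the entry $\cos^2\tau$. The latter depends only on $\tau$ and has a nonzero derivative. So the rank of $\mu$ at $W$ equals $n^2$.

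Finally, suppose that two of the constructed matrices satisfy $W' = D_1 W D_2$. Both have the last diagonal entry $\cos\tau$, so we may assume that $D_1 = \tilde D_1 \oplus 1$ and $D_2 = \tilde D_2 \oplus 1$. Then \eqref{defW} gives $u' = \tilde D_2^* u$ and $U' = \tilde D_1 U \tilde D_2$. Since $U, U' \in \mathcal U_n$, we get $U' = U$, and $\tilde D_2$ is scalar. The normalization $x_1 = x_1' = 1$ yields $x' = x$. Thus, the constructed solutions are distinct.
\end{proof}

\begin{lem} \label{lem:ind}
Let $A = A_1 \oplus \dots \oplus A_k \in U(d)$ and $\nu_0 = \nu(A_1) \cdots \nu(A_k) \ge 1$. For every $n \ge d$ and every neighborhood $\Omega$ of $A \oplus I_{n-d}$ in $U(n)$, there is a positive $M \in \mathcal B_n$ which has at least
$$
K_n = 2^{(n-d)(n-d-3)/2} \, (2^k \nu_0)^{n-d}
$$
distinct regular solutions in $\Omega$.
\end{lem}

\begin{proof}
We begin with the step from $n$ to $n+1$. Take $K_n$ distinct regular solutions $U_s$ sufficiently close to $A \oplus I_{n-d}$. Near $M$, each of them depends on the data through a local inverse of $\mu$. By Lemma~\ref{lem:generic}, an arbitrarily small change of $M$ puts all of them into $\mathcal G_n$. The matrix $A \oplus I_{n-d}$ has $k + n - d$ diagonal blocks, so Lemma~\ref{lem:morse} gives
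$$
\nu(U_s) \ge 2^{k+n-d-1} \nu_0 = K_{n+1} / K_n.
$$
Lemma~\ref{lem:border} completes the step.

The base $n = d$, with $K_d = 1$, is trivial if $d = 1$. So the lemma holds for $d = 1$. In particular, regular matrices exist in every order. The group $U(d)$ is connected, and regularity means that certain real analytic minors do not all vanish. Hence regular matrices without zero entries are dense in $U(d)$. This gives the base for any $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Take $A = \mathcal F_3$ in Lemma~\ref{lem:ind}. By Lemma~\ref{lem:F3},
$$
K_n \ge 2^{(n-3)(n-6)/2} \, 12^{n-3} = 2^{n(n-3)/2} (3/2)^{n-3}.
$$
The number $\mathrm{Im}\, (U_{11} U_{22} \overline{U_{12} U_{21}})$ is invariant under rephasing, changes sign under conjugation, and is positive near $\mathcal F_3 \oplus I_{n-3}$. Therefore, for a small $\Omega$, the distinct solutions in $\Omega$ are inequivalent. This proves \eqref{gen1}.

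Now let $A$ be the direct sum of $k = \lfloor n/30 \rfloor$ copies of $\mathcal F_7$. Then $d = 7k$ and $2^k \nu_0 = 1064^k$. Conjugation reduces the number of solutions at most by half. Hence
$$
\log_2 N(n) \ge \log_2 K_n - 1 = \Bigl( \frac{529}{1800} + \frac{23}{900} \log_2 1064 \Bigr) n^2 + O(n).
$$
Since $\log_2 1064 > 10.05$, the coefficient of $n^2$ exceeds $0.5507$.
\end{proof}

Proposition~\ref{prop:F7} affects only the value of the constant. Taking $\lfloor n/21 \rfloor$ copies of $\mathcal F_3$ instead, one obtains $N(n) \ge 2^{0.51 n^2}$ for large $n$ without it.

\section{Conclusion} \label{sec:concl}

We have shown that $2^{n(n-3)/2}$ is not the largest number of isolated unitary matrices with given moduli, with or without symmetry. In the symmetric case, the additional solutions come from non-principal branches of the square root $(I - R^2)^{1/2}$. In the non-symmetric case, they come from blocks which have more biunimodular vectors than the topological minimum.

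The exact values of $N(n)$ and $N_s(n)$ remain unknown. After the normalization of the first row and column, regular solutions are nondegenerate zeros of a square system of at most $2n^2$ real quadratic equations. Thus, B\'ezout's theorem and Theorem~\ref{thm:gen} give
$$
0.55 \, n^2 \le \log_2 N(n) \le 2 n^2
$$
for large $n$. For symmetric matrices, Theorem~\ref{thm:sym} does not decide whether the ratio $n^{-2} \log_2 N_s(n)$ tends to $\frac12$. Its proof also requires very large $n$, so the smallest order in which Conjecture~\ref{conj} fails is not determined here. Finally, our data are far from the regime of the uniqueness theorems of \cite{New68, Mar69}, and we make no claim about the optimal constants in those theorems.

\end{document}
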